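\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{bm}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\FF{\mathcal{F}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\minus{\smallsetminus}
\newcommand{\CF}{\widehat{\operatorname{CF}}}
\newcommand{\HF}{\widehat{\operatorname{HF}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\title{Nearly strong L-spaces and left-orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We call a Heegaard diagram nearly strong if it becomes strong when one $\alpha$ curve and one $\beta$ curve are erased. We prove that a rational homology sphere with such a diagram and with left-orderable fundamental group has a co-orientable taut foliation, and so is not an L-space. Examples include the double branched covers of almost alternating links and of links of Turaev genus one. The same method applies to all sufficiently long Dehn surgeries on any hyperbolic alternating link.
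\end{abstract}

\maketitle

\section{Introduction}

A Heegaard diagram $\HH$ for a closed, connected, oriented $3$-manifold $Y$ gives rise both to a presentation of $\pi_1(Y)$ and to a chain complex $\CF(\HH)$, whose homology is the Heegaard Floer group $\HF(Y)$. Levine and Lewallen \cite{LL} found that the signs of the generators of this complex can prevent $\pi_1(Y)$ from being ordered. In this paper, we show that an ordering of $\pi_1(Y)$ singles out a class of generators, and that $Y$ has a taut foliation unless the signs in that class cancel.

Recall that a group is \emph{left-orderable} if it is nontrivial and has a total order that is invariant under left multiplication. A rational homology sphere $Y$ is an \emph{L-space} if $\HF(Y)$ is free of rank $\abs{H_1(Y;\Z)}$. By work of Ozsv\'ath and Szab\'o \cite{OSzGenus}, Bowden \cite{Bowden}, and Kazez and Roberts \cite{KR}, an L-space has no co-orientable taut foliation. Boyer, Gordon, and Watson \cite{BGW} proposed the following:

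\begin{conj} \label{conj:Lspace}
An irreducible rational homology sphere $Y$ has non-left-orderable fundamental group if and only if it is an L-space.
\end{conj}

The conjecture holds for graph manifolds \cite{BC,HRRW}. Its ``if'' direction is known for double branched covers of alternating links \cite{BGW,GreeneAlt} and of several other families of links \cite{AS,Ito,LW}, and for certain surgeries on $(1,1)$-knots and chainmail links \cite{Nie11,NieChain}. Two results are stated in terms of Heegaard diagrams alone. A diagram for a rational homology sphere is \emph{strong} if all the generators of $\CF(\HH)$ have the same sign, and Levine and Lewallen \cite{LL} proved that $\pi_1(Y)$ is not left-orderable when $Y$ has such a diagram. Li \cite{Li} proved that an irreducible manifold of Heegaard genus two with left-orderable fundamental group has a co-orientable taut foliation.

We obtain Li's conclusion, in every genus, from a hypothesis weaker than that of Levine and Lewallen. Let $\HH$ have genus $g \ge 1$, and erase one $\alpha$ curve and one $\beta$ curve. A \emph{partial generator} is a set of $g-1$ intersection points that uses each remaining curve once. It is a term in the expansion of a minor of the intersection matrix, and it has a sign accordingly. We say that $\HH$ is \emph{nearly strong} if the two curves can be chosen so that partial generators exist and all have the same sign. Nothing is required of the erased curves.

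\begin{theorem} \label{thm:main}
Let $Y$ be a rational homology sphere with a nearly strong Heegaard diagram. If $\pi_1(Y)$ is left-orderable, then $Y$ has a co-orientable taut foliation. In particular, if $Y$ is an L-space, then $\pi_1(Y)$ is not left-orderable.
\end{theorem}

A strong diagram is nearly strong: erase the two curves through any point of any generator. Thus Theorem \ref{thm:main} contains the main theorem of \cite{LL}. The diagram remains nearly strong when the erased curves are replaced by others, so the theorem also covers every rational homology sphere obtained by Dehn surgery on the two knots dual to those curves. The class of L-spaces covered is strictly larger than before. For instance, it includes the Poincar\'e sphere, which has no strong diagram \cite{LL}.

The known strong L-spaces of \cite{GL,LL} are the double branched covers $\Sigma(L)$ of alternating links. A link diagram is \emph{almost alternating} if one crossing change makes it alternating. Theorem \ref{thm:main} has the following consequence:

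\begin{theorem} \label{thm:cover}
Let $L \subset S^3$ be a link of nonzero determinant that has an almost alternating diagram or has Turaev genus one. If $\pi_1(\Sigma(L))$ is left-orderable, then $\Sigma(L)$ has a co-orientable taut foliation. In particular, if $\Sigma(L)$ is an L-space (for example, if $L$ is quasi-alternating), then $\pi_1(\Sigma(L))$ is not left-orderable.
\end{theorem}

This covers every non-alternating prime knot with at most eleven crossings, except possibly $11n95$ and $11n118$ (see \cite{Jablan}). Our method also applies to diagrams with generators of both signs in abundance:

\begin{theorem} \label{thm:surgery}
Let $L \subset S^3$ be a hyperbolic alternating link. There is a finite set of slopes on each component of $L$ with the following property. If $Y$ is obtained by Dehn surgery on $L$ along slopes outside these sets, and $\pi_1(Y)$ is left-orderable, then $Y$ has a co-orientable taut foliation. In particular, no L-space obtained in this way has left-orderable fundamental group.
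\end{theorem}

All three theorems come from one criterion. Consider a handle decomposition of $Y$, given by a Morse function with a Morse--Smale gradient flow, and let $C_k$ be the set of critical points of index $k$. A \emph{division} is a choice of partitions $C_k = C_k^- \sqcup C_k^+$ such that
\[
C_0^- = C_3^+ = \emptyset \qquad \text{and} \qquad \abs{C_k^+} = \abs{C_{k+1}^-} \quad (k=0,1,2).
\]
A \emph{generator} of the division is a set of flow lines that matches $C_k^+$ bijectively with $C_{k+1}^-$ for each $k$. It is a term in the product of three minors of the boundary matrices of the Morse complex, and its \emph{sign} is the sign of that term. The symmetric difference of two generators is a union of disjoint loops in $Y$. Let \emph{homotopy} be the equivalence relation generated by the pairs of generators for which all these loops are null-homotopic. We call the division \emph{noncancelling} if it has a generator and the sum of the signs in each homotopy class is nonzero.

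\begin{theorem} \label{thm:criterion}
Let $Y$ be a rational homology sphere that has a handle decomposition with a noncancelling division. If $\pi_1(Y)$ is left-orderable, then $Y$ has a co-orientable foliation without compact leaves. In particular, $Y$ has a co-orientable taut foliation and is not an L-space.
\end{theorem}

The closest precedent for Theorem \ref{thm:criterion} is a result of Sarah Rasmussen, reported in \cite{Li}. She constructed taut foliations from left-orderings for minimal genus-two diagrams whose relators have no trivial subwords, and in genus two our hypothesis is a condition of that kind. The idea of using an ordering to build a lamination or a singular foliation also appears in \cite{Li,Zhao}. Divisions are the matrix chains of torsion theory \cite{Turaev}. The step that removes the restriction on the genus is Lemma \ref{lemma:lifts}, which adapts the existence of equilibrium prices in matching markets with nonlinear utilities \cite{DG,Quinzii}.

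We do not prove the ``if'' direction of Conjecture \ref{conj:Lspace} in general, or even for all quasi-alternating links, and Theorem \ref{thm:criterion} does not contain the whole of Li's theorem. When the signs in the distinguished class cancel, the sutured manifold $M$ constructed below need not be taut, and we do not know how to repair this by changing the handle decomposition.

\section{Proof of Theorem \ref{thm:criterion}}

Fix a left-ordering of $G = \pi_1(Y)$, and let $G$ act on the universal cover $\widetilde Y$. Let $u \colon Y \to (\frac12,1)$ be the Morse function and $\phi_\tau$ its upward gradient flow. We use the same notation for their lifts. For critical points $p,q$ in $\widetilde Y$, write $p \prec q$ if a possibly broken flow line runs from $p$ to $q$. In that case $q$ has larger index than $p$. We shall use two standard facts: flow lines have uniformly bounded length, and any sequence of broken flow segments in a compact set has a subsequence converging to a broken flow segment.

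The set $G \times \Q$, ordered lexicographically, is countable and dense and has no endpoints, so its completion is a line. Thus $G$ acts on $\R$ by increasing homeomorphisms. The convex hull of $\{1\} \times \Q$ is an open interval $O$ such that $gO$ lies to the left of $hO$ whenever $g<h$. We choose the coordinate so that $O$ contains $I=[0,1]$.

The key step is to choose the lifts of the critical points well.

\begin{lemma} \label{lemma:lifts}
Suppose that the division has a generator. Then we can choose a lift $\hat p \in \widetilde Y$ of each critical point $p$ so that the following hold:
\begin{enumerate}
\item If $\hat p \prec g \hat q$, then $g \ge 1$.
\item The graph in which $p$ is joined to $q$ whenever $\hat p \prec \hat q$ is connected.
\item Some generator consists of flow lines that lift to flow lines between the chosen points.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with arbitrary lifts $\tilde p$. Let $\Gamma$ be the directed graph whose vertex set $V$ consists of the critical points in $Y$, with an edge $e$ from $p$ to $q$, labeled $g_e$, for each $g_e \in G$ such that $\tilde p \prec g_e \tilde q$. The edge set $E$ is finite, and $\Gamma$ is connected because $Y$ is. For $y \in \R^E$ and $U \subset V$, put
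\[
\partial y(U) = \sum_{e \text{ leaving } U} y_e - \sum_{e \text{ entering } U} y_e .
\]
This is additive in $U$, and $\partial y(V)=0$.

Let $m \in \{0,1\}^E$ be the indicator of the edges determined by some generator. Then $\partial m$ equals $\pm1$ at each point of $C_k^\pm$. Choose positive numbers $\eta_e$ with sum less than $1$ that are, together with $1$, linearly independent over $\Q$. Put $z = m+\eta$ and $N = 1+\sum_e z_e$. Let $n = \abs V$, and choose real numbers $r_{-n} < \dots < r_n$ such that $r_0=0$ and
\begin{equation} \label{eq:gaps}
g_e^{\pm1} r_k < r_{k+1} \quad \text{for all $e \in E$ and $-n \le k<n$.}
\end{equation}
Fix a vertex $o$, and let $T = \{ t \in [r_{-n},r_n]^V \mid t_o=0\}$. We claim that there is a pair $(t,y) \in T \times [0,N]^E$ such that:
\begin{enumerate}
\item[(A)] For each edge $e$ from $p$ to $q$, we have $y_e=0$ if $t_p < g_e t_q$, and $y_e=N$ if $t_p > g_e t_q$.
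\item[(B)] For each vertex $v \ne o$, we have $t_v=r_n$ if $\partial z(v) > \partial y(v)$, and $t_v = r_{-n}$ if $\partial z(v) < \partial y(v)$.
\end{enumerate}
Indeed, assign to $(t,y)$ the set of all $(t',y')$ such that $(t,y')$ satisfies (A) and $(t',y)$ satisfies (B). This correspondence has closed graph and nonempty convex values, so it has a fixed point by Kakutani's theorem.

Suppose that $t_v = r_{\pm n}$ for some $v$. Then one of the $n$ intervals $(r_k,r_{k+1})$ between $t_o$ and $t_v$ contains no coordinate of $t$. The set $U = \{w \mid t_w \ge r_{k+1}\}$ is nonempty and proper, so some edge enters or leaves it. By \eqref{eq:gaps} and (A), we have $y_e=0<z_e$ on the edges entering $U$ and $y_e=N>z_e$ on those leaving it. Hence $\partial z(U) < \partial y(U)$. If $o \notin U$, then (B) gives a vertex $w \in U$ with $t_w=r_{-n}$. If $o \in U$, then (B), applied to $V \minus U$, gives a vertex $w \notin U$ with $t_w=r_n$. Both are absurd. It follows from (B) that $\partial y = \partial z$ at every vertex other than $o$, and therefore at $o$ as well.

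Now let $e$ be an edge from $p$ to $q$, and let $U$ be the set of vertices whose index is at most that of $p$. No edge enters $U$, so $y_e \le \partial y(U) = \partial z(U) < N$. By (A), this implies that $t_p \le g_e t_q$. Call $e$ \emph{level} if equality holds. By (A) again, $y$ is supported on the level edges.

If $U \subset V$ is nonempty and proper, then $\partial y(U) = \partial z(U) \neq 0$ by the independence of the $\eta_e$. Thus the level edges form a connected graph on $V$. Since $t_o=0$, each $t_p$ equals $h_p \cdot 0$ for a unique $h_p \in G$. Put $\hat p = h_p^{-1} \tilde p$. With respect to these lifts, an edge $e$ from $p$ to $q$ has label $h_p^{-1} g_e h_q$. This label is at least $1$, and it equals $1$ exactly when $e$ is level. This proves (1) and (2).

For (3), let $J \subset C_{k+1}^-$, and let $J'$ be the set of points of $C_k^+$ joined to $J$ by level edges. No level edge enters the set
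\[
U = J \cup J' \cup C_k^- \cup C_{k-1} \cup \dots \cup C_0 .
\]
Therefore
\[
0 \le \partial y(U) = \partial m(U) + \partial\eta(U) < \abs{J'} - \abs{J} + 1,
\]
and so $\abs{J'} \ge \abs J$. By Hall's theorem, the level edges contain a perfect matching of $C_k^+$ with $C_{k+1}^-$. A flow line between points of consecutive indices cannot be broken, so these three matchings give the required generator.
\end{proof}

Fix such lifts from now on. We call a flow line in $Y$ \emph{level} if it lifts to a flow line between two of the points $\hat p$, and we call a generator \emph{level} if all its flow lines are level.

\begin{lemma} \label{lemma:class}
The level generators form a single homotopy class.
\end{lemma}

\begin{proof}
If $\x$ and $\y$ are both level, then the loops in their symmetric difference lift to loops in $\widetilde Y$, so they are null-homotopic. Conversely, suppose that $\x$ is level and that these loops are null-homotopic. Traverse one of them, going up along the flow lines of $\y$ and down along those of $\x$. Its flow lines from $\y$ lift to flow lines from $\hat p_i$ to $g_i \hat q_i$, say, and the loop represents $g_1 \cdots g_\ell$. Each $g_i$ is at least $1$ and the product is $1$, so each $g_i$ equals $1$. Thus $\y$ is level.
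\end{proof}

Next, we extend the choice of lifts to a function on $\widetilde Y$.

\begin{lemma} \label{lemma:function}
There is a continuous, $G$-equivariant function $F \colon \widetilde Y \to \R$ that increases strictly along nonconstant flow lines and satisfies $F(\hat p) \in (0,1)$ for every $p$.
\end{lemma}

\begin{proof}
Let $A_p$ be the set of points that can be reached from $\hat p$ by a possibly broken flow segment. It is compact, and no broken flow segment that begins in $A_p$ can leave it. By the compactness of broken flow segments, every neighborhood of $A_p$ contains the forward orbit of some smaller neighborhood.

Choose a compactly supported continuous function $b \colon \widetilde Y \to [0,1]$ that equals $1$ on $A_p$ and vanishes at the critical points outside $A_p$. Put
\[
\mu_p(x) = \inf_{\tau \ge 0} b(\phi_\tau x).
\]
This function has the same three properties as $b$ (compact support, value $1$ on $A_p$, and value $0$ at the other critical points), and it is nondecreasing along the flow. It is also continuous. Indeed, it is nonnegative and upper semicontinuous, so it is continuous wherever it vanishes. If $\mu_p(x)>0$, then the orbit of $x$ converges to a critical point in $A_p$. Given $\epsilon>0$, the orbits of all points near $x$ therefore stay in $\{b>1-\epsilon\}$ after some fixed time, and continuity at $x$ follows.

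Define $f_p = 2 - 1/(\mu_p u)$, with the value $-\infty$ where $\mu_p=0$. Wherever it is finite, $f_p$ increases strictly along nonconstant flow lines, and it takes values in $(0,1)$ on $A_p$. Put
\[
F(x) = \max_{g \in G, \ p} \ g \cdot f_p(g^{-1}x),
\]
where $G$ fixes $-\infty$. Locally, only finitely many terms are finite. At each point at least one term is finite, because the sets $gA_p$ cover $\widetilde Y$. Thus $F$ is continuous, equivariant, and strictly increasing along nonconstant flow lines.

At $x=\hat q$, the term indexed by $(g,p)$ is finite only if $g^{-1}\hat q \in A_p$. In that case $g \le 1$ by Lemma \ref{lemma:lifts}(1), and the term lies in $g\cdot(0,1)$. Hence every term is less than $1$, while the term indexed by $(1,q)$ is positive.
\end{proof}

Near a noncritical point, we may use $F$ in place of the time coordinate of a flow box. The level sets of $F$ therefore descend to a co-oriented topological foliation $\FF_0$ of the complement of the critical points in $Y$, transverse to the flow. Put
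\[
W = F^{-1}(I), \qquad S_- = F^{-1}(0), \qquad S_+ = F^{-1}(1).
\]
The translates of $W$ are pairwise disjoint, so $W$ maps injectively to $Y$. The critical points in $W$ are exactly the points $\hat p$.

\begin{lemma} \label{lemma:noclosed}
No compact leaf of $\FF_0$ is disjoint from the image of $\Int W$. In particular, $S_-$ has no compact component.
\end{lemma}

\begin{proof}
A compact leaf separates $Y$, since $Y$ is a rational homology sphere. The flow crosses the leaf in one direction only, so there are critical points on both sides. By Lemma \ref{lemma:lifts}(2), the leaf meets the image of a possibly broken flow line from some $\hat p$ to some $\hat q$. This flow line lies in $\Int W$.
\end{proof}

Let $K \subset W$ consist of the points $\hat p$, together with all points of $W$ whose flow lines begin or end at one of them. This set is compact, and it is connected by Lemma \ref{lemma:lifts}(2). Every other flow line that meets $W$ has both its limit points outside $W$, so it crosses from $S_-$ to $S_+$. Thus the flow and the function $F$ identify $W \minus K$ with $(S_- \minus K) \times I$.

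Choose a compact subsurface $R_- \subset S_-$ that contains $K \cap S_-$ in its interior and all of whose components meet $K$. Let $P$ be the closure of $S_- \minus R_-$. By Lemma \ref{lemma:noclosed}, after enlarging $R_-$ we may assume that $P$ has no compact component. We then have
\[
W = M \cup (P \times I), \qquad \text{where} \quad M = K \cup \bigl( (R_- \minus K) \times I \bigr).
\]
Here $M$ is a compact, connected sutured manifold with sutures $\gamma = \partial R_- \times I$. The flow enters $M$ along $R_-$, leaves along $R_+ = M \cap S_+$, and is tangent to $\gamma$. (The surfaces $R_\pm$ are only topological, but they can be slid along the flow to smooth ones.)

We use two results about sutured manifolds. First, an irreducible, connected sutured manifold with $\gamma \ne \emptyset$ and $H_*(M,R_\pm;\Q)=0$ is taut (\cite[Section 3]{FK}; see also \cite[Section 3]{AD}). Second, by Gabai's theorem \cite[Theorems 4.2 and 5.1]{Gabai}, a connected taut sutured manifold with $H_2(M,\gamma) \neq 0$ and $R_\pm \ne \emptyset$ has a co-oriented foliation with these properties:
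\begin{itemize}
\item it is tangent to $R_\pm$ and transverse to $\gamma$;
\item its restriction to $\gamma$ has no Reeb components;
\item every leaf meets a closed transversal or a transverse arc from $R_-$ to $R_+$.
\end{itemize}

\begin{lemma} \label{lemma:taut}
If the division is noncancelling, then $(M,\gamma)$ is taut, $\gamma \neq \emptyset$, the boundary of $M$ is connected, and $H_2(M;\Q)=0$.
\end{lemma}

\begin{proof}
The homology $H_*(M,R_-;\Q)$ is computed by the Morse complex of the flow in $M$. This complex is generated by the points $\hat p$, and its differential counts level flow lines. Let $\Delta_k$ be the minor of the differential with rows $C_k^+$ and columns $C_{k+1}^-$. Then $\Delta_0\Delta_1\Delta_2$ is the sum of the signs of the level generators, which is nonzero by Lemma \ref{lemma:class}. The differentials into and out of degree $k$ therefore have ranks at least $\abs{C_k^+}$ and $\abs{C_k^-}$. It follows that $H_*(M,R_-;\Q)=0$, and by duality $H_*(M,R_+;\Q)=0$.

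In particular, $R_-$ and $R_+$ are nonempty and connected. By Lemma \ref{lemma:noclosed}, $R_-$ has nonempty boundary. Hence $\gamma \ne \emptyset$, $\partial M$ is connected, and $H_2(M;\Q) \cong H_2(R_-;\Q) = 0$.

Any sphere in $\Int M$ therefore bounds a compact submanifold $B \subset M$. By van Kampen's theorem, $\pi_1(B)$ is a free factor of $\pi_1(\widetilde Y)=1$, so $B$ is a ball by the Poincar\'e conjecture \cite{MT}. Thus $M$ is irreducible, and the first result quoted above shows that it is taut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The class of $R_-$ in $H_2(M,\gamma)$ is nonzero, since its boundary is nonzero in $H_1(\gamma)$. Give $M$ the foliation provided by Gabai's theorem. On each annulus of $\gamma$ it is the suspension of a homeomorphism of $I$, and we may assume that it is transverse to the $I$-fibers there.

Since $P$ has no compact component, there are disjoint proper rays in $P$, one starting on each of its finitely many boundary circles. Cut the product foliation of $P \times I$ along these rays and reglue it by the given homeomorphisms. The result is a foliation of $P \times I$, which we may take to be transverse to the fibers and to agree with the foliation of $M$ along $\gamma$. We have now foliated $W$, with the components of $S_\pm$ as leaves.

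Use the translates of this foliation on the sets $gW$, and keep the level sets of $F$ elsewhere. We check that this defines a foliation of $\widetilde Y$. This is clear on each open set $F^{-1}(gO)$, where we have glued foliations along leaves. Any other point has a flow box $D \times J$ that misses the closed set $G \cdot M$. Here $D$ is a disk, the second coordinate is $F$, and we may choose the endpoints of the interval $J$ outside all the intervals $gI$. For $gI \subset J$, the slab $D \times gI$ lies in $g(P \times I)$. Its new foliation is therefore the image of the horizontal one under a homeomorphism that preserves each vertical fiber and fixes its endpoints. The lengths of the intervals $gI \subset J$ tend to zero, so these homeomorphisms extend by the identity to a homeomorphism of $D \times J$. This gives a foliation chart. The foliation is co-oriented and $G$-invariant, so it descends to a co-oriented foliation $\FF$ of $Y$.

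Suppose that $\FF$ has a compact leaf. By Lemma \ref{lemma:noclosed}, it is the image of a compact leaf $\Lambda \subset \Int W$. A leaf that meets $P \times I$ contains a covering space of a noncompact component of $P$ as a closed subset, so $\Lambda \subset \Int M$. Now $\Lambda$ meets either a closed transversal in $M$ or a transverse arc from $R_-$ to $R_+$, and such an arc can be closed up in the connected surface $\partial M$. In both cases $\Lambda$ has nonzero intersection number with a loop in $M$. This contradicts $H_2(M;\Q)=0$.

Thus $\FF$ has no compact leaves. After an isotopy, its leaves are smooth and its tangent planes vary continuously \cite{Calegari}. A foliation without compact leaves is taut in each of the usual senses \cite{CKR}, so $Y$ is not an L-space \cite{Bowden,KR,OSzGenus}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:cover}, and \ref{thm:surgery}}

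A Heegaard diagram $(\Sigma,\bm\alpha,\bm\beta)$ of genus $g$ determines a handle decomposition with one $0$-handle and one $3$-handle. The critical points of index $1$ and $2$ correspond to the $\alpha$ and $\beta$ curves, and the flow lines between them correspond to the intersection points, with the same signs. The two flow lines that end at the critical point of $\alpha_i$ form a loop $a_i$. Likewise, the two that begin at the critical point of $\beta_j$ form a loop $b_j$. The $a_i$ generate $\pi_1(Y)$, and each $\beta_j$ gives a relator in which a point of $\alpha_i \cap \beta_j$ of sign $\pm$ contributes $a_i^{\pm1}$.

The next lemma is proved by the cycle argument of Levine and Lewallen \cite[Lemma 2]{LL}.

\begin{lemma} \label{lemma:cores}
Suppose that a diagram for $Y$ is nearly strong, with $\alpha_g$ and $\beta_g$ as the erased curves. If $\pi_1(Y)$ is left-orderable, then neither $a_g$ nor $b_g$ is null-homotopic.
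\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $a_g$. Fix a partial generator $\x$, and number the curves so that it consists of points $x_j \in \alpha_j \cap \beta_j$ for $j<g$. Orient the $\alpha$ curves so that $a_i \ge 1$ for all $i$, and then orient the $\beta$ curves so that each $x_j$ is positive. All partial generators now have sign $+1$.

Suppose that $a_g=1$. Since $\pi_1(Y)$ is nontrivial, $J=\{j \mid a_j>1\}$ is a nonempty subset of $\{1,\dots,g-1\}$. For $j \in J$, the relator of $\beta_j$ contains the factor $a_j>1$, so it also contains a factor less than $1$. That is, there is a negative point $x_j' \in \alpha_{s(j)} \cap \beta_j$ with $s(j) \in J$. The map $s \colon J \to J$ has a cycle, say of length $k \ge 1$. Replacing $x_j$ by $x_j'$ for each $j$ in this cycle gives a partial generator of sign $(-1)^{k-1}(-1)^k=-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
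Suppose that $\pi_1(Y)$ is left-orderable, and let $\alpha_g$ and $\beta_g$ be the erased curves. Define a division by letting $C_1^-$ consist of the critical point of $\alpha_g$ and $C_2^+$ consist of that of $\beta_g$. A generator then consists of a partial generator, one of the two halves of $a_g$, and one of the two halves of $b_g$. By Lemma \ref{lemma:cores}, homotopic generators use the same halves of $a_g$ and $b_g$. Since all partial generators have the same sign, the sign is constant on each homotopy class. The division is therefore noncancelling, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
A link of Turaev genus one is mutant to an almost alternating link \cite{AL}, and mutation does not change the double branched cover. We may therefore assume that $L$ has an almost alternating diagram $D$, which is connected because $\det L \ne 0$. Let $D'$ be the alternating diagram obtained by changing a crossing $c$.

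To a connected, marked link diagram and a spanning tree of its black graph, Greene \cite[Section 3.3]{GreeneSpanning} associates a Heegaard diagram for the double branched cover. It has a curve $\beta_c$ for each crossing $c$, and the over/under information at $c$ affects only that curve. For an alternating link diagram, the Heegaard diagram is strong \cite[Corollary 3.5]{GreeneSpanning}.

Make the same choices for $D$ and $D'$, and call the resulting Heegaard diagrams $\HH$ and $\HH'$. Choose a generator of $\CF(\HH')$, and let $x \in \alpha_i \cap \beta_c$ be its point on $\beta_c$. When $\alpha_i$ and $\beta_c$ are erased, $\HH$ and $\HH'$ become the same, and a partial generator exists. Adding $x$ to any partial generator gives a generator of $\CF(\HH')$, and multiplies its sign by a fixed factor. Since $\HH'$ is strong, all partial generators have the same sign. Thus $\HH$ is nearly strong, and Theorem \ref{thm:main} applies. Finally, the double branched cover of a quasi-alternating link is an L-space \cite{OSzDouble}.
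\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
Let $X$ be the exterior of $L$, and fix a connected alternating diagram of $L$ in the plane. The Dehn presentation of $\pi_1(X)$ comes from a handle decomposition of $X$ with one $0$-handle, a $1$-handle for each bounded region, and a $2$-handle for each crossing (compare \cite{OSzAlt}). The flow lines from index $1$ to index $2$ correspond to the corners of the bounded regions. Any Dehn filling $Y$ is obtained by adding one $2$-handle and one $3$-handle for each component of $L$. The two flow lines leaving a new $2$-handle both end at the corresponding $3$-handle, and together they form the core of the filling torus.

Choose a bounded region that shares an edge with the unbounded one. The loop $a$ through its $1$-handle is a meridian of $L$. Define a division by letting $C_1^-$ consist of this $1$-handle and $C_2^+$ consist of the new $2$-handles. A matching of $C_1^+$ with $C_2^-$ by flow lines is then a Kauffman state of the diagram. A generator consists of a state, one half of $a$, and one half of each core.

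Let $\rho \colon \pi_1(X) \to \{\pm1\}$ send every meridian to $-1$. With coefficients twisted by $\rho$, the boundary matrix between $C_1^+$ and $C_2^-$ is the Alexander matrix of the diagram at $t=-1$, so its determinant is $\pm\det L$. The expansion of this determinant has one term $\pm1$ for each state. The states correspond bijectively to the spanning trees of the black graph \cite{Kauffman}, and for a connected alternating diagram there are exactly $\det L$ of these \cite{Crowell}. Hence states exist, and all the twisted terms have the same sign. It follows that the ratio of the untwisted signs of two states is the product of the values of $\rho$ on the loops in their symmetric difference.

Let $\mathcal L$ be the finite set consisting of $a$ and of all loops $\ell$ with $\rho(\ell)=-1$ that occur in the symmetric difference of two states. Each member of $\mathcal L$ is essential in $X$. By Thurston's hyperbolic Dehn surgery theorem \cite{Thurston}, once finitely many slopes on each cusp are excluded, $Y$ is hyperbolic and the cores are closed geodesics. Moreover, the holonomy representations of the fillings converge to the discrete faithful representation of $\pi_1(X)$ as all the slopes tend to infinity. After excluding finitely many more slopes, we may therefore assume that every member of $\mathcal L$ is essential in $Y$.

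Suppose now that two generators differ by loops that are null-homotopic in $Y$. They use the same halves of $a$ and of the cores, and their states differ by loops on which $\rho=1$. They therefore have the same sign, and the division is noncancelling. If $Y$ is a rational homology sphere, Theorem \ref{thm:criterion} completes the proof. Otherwise $Y$ is irreducible with $b_1(Y)>0$, and it has a co-orientable taut foliation by \cite{Gabai}.
\end{proof}

\end{document}
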